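\documentclass[smallcondensed]{svjour3}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\smartqed
\begin{document}

\title{Uniqueness and range of existence of the Larson-Penston collapse in Newtonian gravity and general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify the smooth, self-similar, centrally peaked and purely infalling solutions for a spherical self-gravitating fluid with squared sound speed $0\le k\le1/3$, where $k=0$ stands for the Newtonian isothermal gas. Using desingularisation and invariant regions, we prove that there is exactly one such solution for $k<1/9$ and none for $k\ge1/9$. In particular, the classical Larson-Penston solution is unique.
\end{abstract}

\section{Introduction}
The late stages of gravitational collapse are often self-similar. The best known example was found numerically by \citet{larson} and \citet{penston}. It describes an isothermal gas cloud whose central density blows up in finite time, and it is a standard model for the onset of star formation. It is not the only self-similar collapse. \citet{hunter} computed a sequence of further smooth solutions, in which part of the gas moves outwards, and \citet{ws} computed continuous families with weak discontinuities. One speaks of \emph{the} Larson-Penston solution because computations find just one smooth, centrally peaked solution in which all the gas falls inwards.

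\citet{op} found a counterpart in general relativity, for a fluid whose pressure is $k$ times its energy density $\rho$. Numerically, it contains a naked singularity for $k\lesssim0.0105$, and it attracts generic spherical collapse for small $k$ \citep{hm}.

To describe the two settings together, we use the form of the self-similar Einstein-Euler equations given by \citet[Section 2.1]{ghj23}:
\begin{equation}\label{ode}
\begin{aligned}
\frac{dD}{dx}&=-\frac{2(1-k)xD(W+k)(D-W)}{B},\\
\frac{dW}{dx}&=\frac{1-3W}{x}+\frac{2(1+k)xW(W+k)(D-W)}{B},
\end{aligned}
\end{equation}
where
\[
B=D^{-2k/(1-k)}-\left[(W+k)^2-k(W-1)^2+4kDW\right]x^2 .
\]
Here, $x=r/(-\sqrt k\,\tau)$, with $r$ the areal radius and $\tau<0$ the comoving time. The density is $\rho=D^{(1+k)/(1-k)}/(2\pi\tau^2)$, and the radial velocity has the sign of $W-1$. For $k=0$, system \eqref{ode} is the self-similar isothermal Euler-Poisson system, with $x=r/(-\tau)$ in units in which the sound speed is one. The constant solution $D=W=1/3$ is the homogeneous Friedmann collapse. The system is singular at the zeros of $B$, which are called \emph{sonic points}.

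\begin{definition}\label{def}
A \emph{Larson-Penston profile} is a pair of positive functions $D,W\in C([0,x_*])\cap C^2((0,x_*])$ that solves \eqref{ode} on $(0,x_*)$ and satisfies
\[
B>0\ \text{on}\ [0,x_*),\qquad B(x_*)=0,\qquad D(0)>\tfrac13,\qquad W<1\ \text{on}\ [0,x_*].
\]
\end{definition}
The sonic point $x_*$ is not prescribed. By \eqref{centre} below, $D(0)>1/3$ says that the density has a strict local maximum at the centre. The last condition says that the fluid inside the sound cone falls inwards.

\citet{ghj21} proved that an analytic Larson-Penston profile exists for $k=0$. \citet{ghjs} established monotonicity properties and nonlinear radial stability in that case, and \citet{sandine} constructed Hunter solutions of large index. For the relativistic problem, \citet{ghj23} proved existence for sufficiently small $k>0$ and used it to construct naked singularities. These constructions of Larson-Penston profiles are shooting arguments, which give at least one solution. To our knowledge, uniqueness has not been proved for any $k$, including $k=0$, and existence has not been proved on any explicit interval of $k$.

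Our main result answers both questions.

\begin{theorem}\label{thm}
Let $0\le k\le1/3$.
\begin{enumerate}
\item[(a)] If $k<1/9$, there is exactly one Larson-Penston profile. It extends to a real-analytic solution of \eqref{ode} on $[0,\infty)$ whose only sonic point is $x_*$. Along this solution, $W$ increases strictly from $1/3$ to $1$, and the slope $-\partial\log\rho/\partial\log x$ increases strictly from $0$ to $2$.
\item[(b)] If $k\ge1/9$, there is no Larson-Penston profile.
\end{enumerate}
\end{theorem}

We adapt the approach that \citet{li} used for travelling waves with a sign-changing diffusivity. They treat the singular set as a \emph{wall} that can only be crossed at \emph{holes}, turn the holes into equilibria by desingularisation, and build the orbit on each side of the wall from invariant regions. Desingularisation and the terminology go back to \citet{aronson} and \citet{pettet}. Sonic points of self-similar fluids were treated as equilibria by \citet{bogo}, \citet{op} and \citet{gnu}.

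Two further steps are needed here. First, we find variables in which the holes project onto a plane curve, and the direction in which orbits cross this curve does not depend on their distance from the wall. This yields the threshold $1/9$. Secondly, we blow up the holes and show that the orbits are ordered in the new variables, as in the theory of cooperative systems \citep{smith}. This yields uniqueness.

In Section~\ref{S:EX}, we prove part (b) and the existence statement of part (a). Section~\ref{S:UN} contains the proof of uniqueness. In Section~\ref{S:SUM}, we collect some consequences and open questions. No step relies on numerical computation.

\begin{remark}
Numerically, the sonic point becomes a degenerate node at $k\approx0.036$. For larger $k$, the profile crosses it along a direction shared with a continuum of less regular solutions \citep{op,harada}. Our proof covers both regimes. We do not claim to have discovered the number $1/9$: as we recall, the numerical literature following \citet{op} already has the branch meeting the Friedmann solution there.
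\end{remark}

\section{Existence of Larson-Penston profiles}\label{S:EX}
Throughout, $0\le k\le1/3$, and we write
\[
l=1-k,\qquad \kappa=\frac{k}{1+3k}.
\]

\subsection{Transformation and desingularisation}
A prime denotes the derivative with respect to $s=\log x$. We introduce
\[
a=\frac{2x^2(W+k)(D-W)}{B},\qquad e=\frac{3W-1}{W+k},\qquad \zeta=\frac{x^2(W+k)^2}{\Gamma},
\]
where $\Gamma=B+x^2(W+k)^2$. Thus $B=(1-\zeta)\Gamma$. We also use the abbreviations
\begin{equation}\label{abbr}
\begin{gathered}
h=\frac{W}{W+k}=\frac{1+ke}{1+3k},\qquad H=(1+k)h,\qquad \lambda=\frac{\zeta}{1-\zeta},\qquad m=Ha-e,\\
V=1+la-e,\qquad f=V+1-Ha,\qquad q=a(V-2h)+e .
\end{gathered}
\end{equation}
System \eqref{ode} reads $D'=-laD$ and $W'=(W+k)m$. In particular, the slope in Theorem~\ref{thm} equals $(1+k)a$. Differentiating $\Gamma$ gives
\[
\Gamma'=2ka\left[\Gamma+x^2(W-1)(W+k)\right]+4kx^2(W-1)(D-W)=2(H-l)a\,\Gamma .
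\]
Hence $\Gamma$ stays positive, $\zeta'=2\zeta V$ and $\lambda'=2\lambda(1+\lambda)V$. Since $a=2\lambda(D-W)/(W+k)$, we have $a'=2(1+\lambda)Va-ma-la^2-2\lambda(lha+m)$. We arrive at the autonomous system
\begin{equation}\label{sys}
a'=af+2\lambda q,\qquad e'=(3-e)m,\qquad \zeta'=2\zeta V .
\end{equation}
Note that $f,q,m$ and $V$ depend on $(a,e)$ only.

The wall of singularities is the plane $\zeta=1$. In the stretched variable $\xi$ defined by $(1-\zeta)d\xi=ds$, system \eqref{sys} becomes
\begin{equation}\label{desing}
\frac{da}{d\xi}=(1-\zeta)af+2\zeta q,\quad
\frac{de}{d\xi}=(1-\zeta)(3-e)m,\quad
\frac{d\zeta}{d\xi}=2\zeta(1-\zeta)V .
\end{equation}
The holes in the wall are the equilibria $\{\zeta=1,\ q=0\}$, with eigenvalues $0$, $2q_a$ and $-2V$. Here, and below, subscripts $a$, $e$ and $c$ denote partial derivatives, so that
\[
q_a=V+la-2h,\qquad q_e=1-(1+2\kappa)a .
\]
Holes with $q_a<0<V$ attract an open set of orbits. Reaching a hole is therefore not enough to single out a profile.

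Next, we describe the orbits leaving the centre. Near $x=0$, system \eqref{ode} has the form $dD/dx=xG_1$ and $d(x^3(W-1/3))/dx=x^4G_2$, with $G_1,G_2$ analytic in $(D,W,x^2)$. A solution that is continuous at $0$, with $D(0)=D_0>0$, therefore satisfies
\[
D(x)=D_0+x^2\int_0^1\theta\,G_1|_{\theta x}\,d\theta,\qquad
W(x)=\frac13+x^2\int_0^1\theta^4G_2|_{\theta x}\,d\theta .
\]
By the contraction principle, there is exactly one such solution near $0$, and it is analytic in $(x^2,D_0)$. Its expansion gives
\begin{equation}\label{centre}
a=P\zeta+O(\zeta^2),\qquad \frac ea=\frac35\,\frac{1+k}{1+3k}+O(\zeta),\qquad
\frac qa=\frac25\,\frac{9k-1}{1+3k}+O(\zeta),
\end{equation}
where $P=2(3D_0-1)/(1+3k)\neq0$. From now on, an \emph{orbit} is one of these solutions with $P>0$.

\subsection{Phase plane analysis}
We project the orbits onto the $(a,e)$ plane. The condition $W<1$ means $e<2/(1+k)$, and it implies $H\le1$. Consider the region and the arc
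\[
\mathcal R=\left\{0<e<\tfrac{2}{1+k},\ m>0\right\},\qquad \mathcal A=\mathcal R\cap\{q=0\}.
\]
In $\mathcal R$ we have
\begin{equation}\label{inR}
e<a,\qquad V>1-ke\ge\tfrac12,\qquad\text{and}\qquad f>0\ \text{ if }\ a\le1 .
\end{equation}

\begin{lemma}\label{L:R}
An orbit lies in $\mathcal R$ for as long as $\zeta<1$ and $W<1$. Moreover, $q>0$ at all points of $\mathcal R$ with
\[
a>a_1:=\frac{1-3k}{(1-k)(1+3k)} .
\]
For $k>0$, the arc $\mathcal A$ is the graph $e=la(a_1-a)/q_e$ over $0<a<a_1$. For $k=0$, it is the segment $\{a=1,\ 0<e<1\}$. In both cases, $q_a+V>0$ on $\mathcal A$.
\end{lemma}
\begin{proof}
On the boundary piece $m=0$ with $0<e<2/(1+k)$, we have $0<a<2/(1+k)$ and
\[
f=2+(l-2H)a>0,\qquad q/a=1-lh+(l-H)a .
\]
For fixed $h$, the last expression is affine in $a$. It equals $1-lh$ at $a=0$ and $(3-k)(1-H)/(1+k)$ at $a=2/(1+k)$. Thus $q\ge0$ on this piece, with strict inequality if $k>0$. It follows that $m'=Ha'>0$ there when $\zeta<1$. Orbits start in $\mathcal R$ by \eqref{centre}, and $e'>0$ in $\mathcal R$. This proves the first claim.

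On the boundary piece $e=2/(1+k)\le a$, we have $q=(a-e)(la-1)\ge0$ because $k\le1/3$. On $e=0$, we have $q=la(a-a_1)$. Since $q$ is affine in $e$, the second claim follows. For $k>0$, one checks that $q_e>0$ for $a\le a_1$, which gives the graph. For $k=0$, we have $q=(a-1)m$. Finally, \eqref{inR} and $h\le1$ give $q_a+V=2V+la-2h>(1-3k)a\geq0$. \qed
\end{proof}

The basic observation is that
\begin{equation}\label{qprime}
q'=Q+2\lambda q_a\,q,\qquad Q:=q_a\,af+q_e(3-e)m .
\end{equation}
So, away from the wall, the direction in which an orbit crosses $\mathcal A$ does not depend on $\zeta$.

\begin{lemma}\label{L:Q}
If $0<k<1/9$, there is an $a_0\in(0,a_1)$ such that $Q|_{\mathcal A}$ has the sign of $a-a_0$, with a simple zero at $a_0$. If $k=0$ or $k\ge1/9$, then $Q>0$ on $\mathcal A$.
\end{lemma}
\begin{proof}
For $k=0$, we have $Q=(1-e)(2-e)$ on $\mathcal A$. For $k=1/3$, the arc is empty. Otherwise, substituting $e=la(a_1-a)/q_e$ gives
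\[
Q=\frac{a\,(2-(1+k)a)}{(1+3k)\,q_e^2}\,\Pi(a),
\]
where
\[
\Pi(a)=9k-1+3(1-4k-3k^2)a-3(1-5k^2)a^2+(1-k)(1+4k+k^2)a^3 .
\]
The cubic is strictly concave on $[0,a_1]$, since there
\[
\Pi''(a)\le\Pi''(a_1)=-\frac{12k(1+3k-6k^2)}{1+3k}<0 .
\]
At the end point $(a_1,0)$ of the arc, $q_a=la_1$, $f$, $q_e$ and $m$ are all positive. Hence $\Pi(a_1)>0$. The lemma now follows from $\Pi(0)=9k-1$. \qed
\end{proof}

We set $a_0=1$ for $k=0$, and $a_0=0$ for $k\ge1/9$.

\begin{lemma}\label{L:neg}
(i) If an orbit reaches $\mathcal A$ from $\{q<0\}$ at a point with $\zeta<1$, then $q'=Q>0$ at that point.

(ii) The orbit of a Larson-Penston profile satisfies $q<0$ for all $s<s_*:=\log x_*$.
\end{lemma}
\begin{proof}
(i) Clearly $Q\ge0$. If $Q=0$, then $0<k<1/9$ and $a=a_0$, and the orbit is tangent to $\mathcal A$ with $a'=af>0$. By \eqref{qprime} and Lemma~\ref{L:Q}, $q''=Q'>0$. So $q$ has a local minimum with value zero, which is impossible.

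(ii) For a profile, $a=-D'/(lD)$, $e$ and $\zeta$ are $C^1$ up to $s_*$. By \eqref{sys}, $\lambda q$ has a finite limit $\psi$ at $s_*$. Hence $q(s_*)=0$ and $q'(s_*)=-2V\psi$, and \eqref{qprime} gives
\begin{equation}\label{wall}
Q+2(q_a+V)\psi=0\qquad\text{at } s=s_* .
\end{equation}
The end point lies on $\mathcal A$ unless $m(s_*)=0$. In the latter case, the proof of Lemma~\ref{L:R} forces $k=0$. Then $e=a$, $V=1$ and $q_a=a-1$, so \eqref{wall} gives $m'=a'=f>0$ at $s_*$. This contradicts $m>0$ for $s<s_*$. Thus the end point lies on $\mathcal A$.

Suppose that $q\ge0$ for some $s<s_*$. Then there is an $s_0<s_*$ at which $q>0$ and $a>a_0$. For $k\ge1/9$ this follows from Lemma~\ref{L:Q}. For $k<1/9$ it follows from \eqref{centre} and part (i), applied at the first zero of $q$.

Let $s_1\le s_*$ be the first zero of $q$ after $s_0$. On $(s_0,s_1)$ we have $a'>0$ whenever $a\le1$. Thus $a(s_1)>a_0$ if $k>0$, and $Q(s_1)>0$ for every $k$. If $s_1<s_*$, this contradicts $q'(s_1)\le0$. If $s_1=s_*$, it contradicts \eqref{wall}, because then $\psi\ge0$. \qed
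\end{proof}

We can confine the orbits further. Put $u=e/a$ and
\[
\mathcal T=\mathcal R\cap\left\{q<0,\ u>\tfrac35H\right\}.
\]

\begin{lemma}\label{L:T}
Let $k\le1/9$. If an orbit satisfies $q<0$ and $\zeta<1$ on $(-\infty,s]$, then it lies in $\mathcal T$ on that interval. In $\mathcal T$ we have
\begin{equation}\label{abound}
a<1-3k,\qquad a<\tfrac{10}{9}(1-9k).
\end{equation}
\end{lemma}
\begin{proof}
In $\mathcal R\cap\{q<0\}$, we have $e<a<a_1\le1-3k$. So $W$ cannot reach $1$, and the orbit stays in $\mathcal R$. Let $g=e/h=3-1/W$ and $\gamma=u/H=g/((1+k)a)$. Then $g'=(3-g)((1+k)a-g)$. Since $a'/a<f$,
\[
\gamma'>(3-g)(1-\gamma)-\gamma f=-N\left(\gamma-\tfrac35\right)+\tfrac{3}{25}\,a\,(8H-7+3k),
\]
where $N=3-g+f-\frac15a(3H-2-2k)$. Furthermore,
\[
8H-7+3k\ge\frac{(1-k)(1-9k)}{1+3k}\ge0 .
\]
As $s\to-\infty$, we have $N\to5$ and $\gamma\to3/5$. Hence $(\gamma-3/5)\exp(\int N\,ds)$ increases strictly from zero, and $\gamma>3/5$.

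For the second bound in \eqref{abound}, write $q/a=1-2/(1+3k)+la+uq_e$. In $\mathcal T$ we have $q_e>0$ and $u>u_0:=\frac35(1+k)/(1+3k)$. Since $u_0(1+2\kappa)\le3/5$,
\[
0>\frac qa>\frac25\,\frac{9k-1}{1+3k}+\left(\frac25-k\right)a .
\]
The bound follows from $(2/5-k)(1+3k)\ge9/25$. \qed
\end{proof}

For $k>1/9$, all orbits start with $q>0$ by \eqref{centre}, so Lemma~\ref{L:neg}(ii) excludes a profile. For $k=1/9$, the orbit of a profile would lie in $\mathcal T$, which is empty by \eqref{abound}. This proves Theorem~\ref{thm}(b).

\subsection{Crossing the wall}\label{SS:wall}
From now on, $k<1/9$. All orbits then start in $\mathcal T$, and while $\zeta<1$ they can only leave it through $\mathcal A$. We use $\zeta$ as independent variable and let a dot denote $2\zeta\,d/d\zeta=V^{-1}d/ds$. To blow up the holes, we introduce
\[
c=-\frac{q}{aV},\qquad b=2\lambda c=\frac{2\zeta c}{1-\zeta}.
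\]
Both are positive in $\mathcal T$ for $0<\zeta<1$. We also write
\begin{gather*}
n=1+c=\frac{2h-u}{V},\qquad w=\frac{1-Ha}{V},\qquad \Lambda=\frac{u-nla}{V},\\
\Delta=1-(n+2\kappa)a,\qquad K=(H-u)\Delta,\qquad M=\frac{(3-e)K}{V^2}.
\end{gather*}
Differentiating $naV=2ha-e$ gives
\begin{equation}\label{dc}
aV\,dc=V\Lambda\,da-\Delta\,de .
\end{equation}
With $p=1+w-b$ and $\Phi=\Lambda p-M$, system \eqref{sys} therefore yields
\begin{equation}\label{acb}
\dot a=ap,\qquad \dot c=\Phi,\qquad \dot b=2\lambda\,(2c+b+\Phi).
\end{equation}
Solving $nV=2h-u$ for $u$ gives $u\Delta=2/(1+3k)-n(1+la)$, and hence
\begin{equation}\label{K}
K=n\left[1-4k\kappa a-(1-k^2)\kappa a^2\right]-(1-4\kappa).
\end{equation}

\begin{lemma}\label{L:bounds}
Let $X=\Delta/V$. In $\mathcal T$ we have
\begin{gather*}
3\kappa l<l-u<\tfrac5{12},\qquad 1<V<\tfrac75,\qquad 0<c<\tfrac25,\\
0<X\le w\le1,\qquad 0<M\le\tfrac65X,\qquad \tfrac89X-\tfrac5{12}\le\Lambda<1 .
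\end{gather*}
\end{lemma}
\begin{proof}
Since $e<1$, the inequality $q<0$ gives $la+u(1-a)<2h-1\le l/(1+3k)$. The left side is a convex combination of $l$ and $u$, so $u<l/(1+3k)=l-3\kappa l$. On the other hand,
\[
l-u<l-u_0=\frac25+\frac{k(1/5-3k)}{1+3k}\le\frac25+\frac1{300}<\frac5{12}.
\]
Next, $V=1+(l-u)a>1$ and $nV=2h-u<7/5$. This gives the bounds on $V$ and $c$.

The bracket in \eqref{K} is at least $1-4\kappa$, so $K>0$. Since $0<H-u<2/5$, we obtain $\Delta>0$ and the bounds on $M$. We have $X\le w$ because $n+2\kappa\ge H$. Finally, $na\le1-\Delta$ gives $l\Delta-(l-u)\le V\Lambda<u<1$. \qed
\end{proof}

The next lemma provides an invariant region in the blown-up variables.

\begin{lemma}\label{L:b}
If $b\ge2/3$ at a point of an orbit in $\mathcal T$, then $\dot b\ge\lambda/18$ at that point. Consequently, the orbit stays in $\mathcal T$, and $b\to\infty$ as $\zeta\uparrow1$.
\end{lemma}
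\begin{proof}
As $\Lambda<1$, the quantity $2c+b+\Phi=2c+(1-\Lambda)b+(1+w)\Lambda-M$ is at least
\[
S=\tfrac23+\left(\tfrac13+w\right)\Lambda-\tfrac65X .
\]
If $\Lambda\ge0$, then
\[
S\ge\tfrac23+\left(\tfrac13+X\right)\left(\tfrac89X-\tfrac5{12}\right)-\tfrac65X\ge\tfrac1{36}+\tfrac89\left(X-\tfrac34\right)^2 .
\]
If $\Lambda<0$, then $S\ge\frac23+\frac43(\frac89X-\frac5{12})-\frac65X=\frac19-\frac{2}{135}X>\frac1{36}$. Hence $b$ increases, $c$ stays positive, and $db/d\zeta\ge1/(36(1-\zeta))$. \qed
\end{proof}

\begin{lemma}\label{L:cross}
An orbit gives a Larson-Penston profile if and only if it lies in $\mathcal T$ and satisfies $b<2/3$ for all $\zeta\in(0,1)$. In that case it extends analytically through $\zeta=1$, where $(a,e)\in\mathcal A$ and
\begin{equation}\label{bstar}
b+\Phi=0 .
\end{equation}
Different profiles meet the wall at different points of $\mathcal A$.
\end{lemma}
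\begin{proof}
For a profile, $b=-2\lambda q/(aV)$ is bounded near the wall. The conditions are thus necessary by Lemmas~\ref{L:neg}, \ref{L:T} and \ref{L:b}.

Conversely, assume that they hold. Then $1/3<p<2$ and $\dot e$ is bounded. So $(a,e)$ converges as $\zeta\uparrow1$, while $c\to0$ and $s$ stays bounded above. Since $a'>0$, we have
\begin{equation}\label{mprime}
m'=Ha'+\left((1+k)\kappa a-1\right)(3-e)m\ge-3m .
\end{equation}
Hence $m>0$ at the limit point, which therefore lies on $\mathcal A$.

Let $\chi=a$ if $k>0$, and $\chi=e$ if $k=0$. By \eqref{dc}, $(\chi,c)$ are analytic coordinates near the limit point $(\chi_*,0)$. Indeed, at that point $\Delta=q_e>0$ if $k>0$, and $V\Lambda=e-1\ne0$ if $k=0$. Also, at that point, $b+\Phi=\nu(b-b_*)$ as a function of $b$, for some constant $b_*$, where $\nu=1-\Lambda=(q_a+V)/V>0$. Put $t=1-\zeta$ and substitute $c=tb/(2\zeta)$. Our system takes the form
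\[
\frac{d\chi}{dt}=F_1(\chi,b,t),\qquad t\frac{db}{dt}+\nu(b-b_*)=F_2(\chi,b,t).
\]
The functions $F_1,F_2$ are analytic for bounded $b$ and $(\chi,t)$ near $(\chi_*,0)$, and $F_2(\chi_*,b,0)=0$ for all $b$. Any solution with $b$ bounded and $\chi\to\chi_*$ satisfies
\[
\chi(t)=\chi_*+t\int_0^1F_1|_{\theta t}\,d\theta,\qquad
b(t)=b_*+\int_0^1\theta^{\nu-1}F_2|_{\theta t}\,d\theta .
\]
Consider functions with $|b-b_*|\le C_1$ and $|\chi-\chi_*|\le C_2t_0$, where first $C_1$ and then $C_2$ are chosen large. For small $t_0$, the right sides preserve this set. They contract the norm $t_0^{-1/2}\sup|\chi|+\sup|b|$ by a factor $O(t_0^{1/2})$. This holds for continuous functions on $(0,t_0)$, and also for holomorphic functions on $|t|<t_0$. Hence the solution is analytic at $t=0$, satisfies $b(0)=b_*$, and is determined by $\chi_*$.

Finally, $ds=d\zeta/(2\zeta V)$, $W=(1+ke)/(3-e)$ and $D'=-laD$ show that $D$ and $W$ are analytic in $x$ at the sonic point. \qed
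\end{proof}

We now shoot in $P$. Let $\mathcal S_+$ be the set of $P>0$ whose orbit leaves $\mathcal T$ at some $\zeta<1$. Let $\mathcal S_-$ be the set of $P>0$ whose orbit reaches $b=2/3$ at some $\zeta<1$ without having left $\mathcal T$. By Lemmas~\ref{L:neg}(i) and \ref{L:b}, both crossings are transversal and the sets are disjoint. Since \eqref{centre} is locally uniform in $P$, they are open. By Lemma~\ref{L:cross}, the profiles correspond exactly to the remaining values of $P$.

\begin{lemma}\label{L:shoot}
The set $\mathcal S_-$ contains $(0,a_0)$, and $\mathcal S_+$ contains all large $P$.
\end{lemma}
\begin{proof}
In $\mathcal T$ we have $p<2$, so $a\le P\zeta$. An orbit can only leave $\mathcal T$ at a point of $\mathcal A$ with $Q>0$. By \eqref{wall} with $\psi\le0$, a profile meets the wall at a point of $\mathcal A$ with $Q\ge0$. Both require $a\ge a_0$, which proves the first claim.

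Suppose that an orbit stays in $\mathcal T$ for $\zeta\le1/3$. There, $b<2/5$, $p>3/5$ and $w\ge(1-a)/(1+a)\ge1-2a$. Therefore,
\[
\log\frac{3a|_{\zeta=1/3}}{P}=\int_0^{1/3}\frac{p-2}{2\zeta}\,d\zeta
\ge-\int\frac{2\,da}{p}-\int_0^{1/3}\frac{c\,d\zeta}{1-\zeta}\ge-\frac{10}3-\frac15 .
\]
As $a<1$, this bounds $P$. \qed
\end{proof}

The interval $(0,\infty)$ is not a union of two disjoint nonempty open sets. Hence a Larson-Penston profile exists for every $k<1/9$.

\subsection{The orbit beyond the wall}
A profile satisfies $a'>0$ and $m>0$ up to and including the wall, where $a\le1<2h$. On the other side, $\lambda<-1$, and we use one more invariant region.

\begin{lemma}\label{L:out}
The orbit of a profile exists for all $s>s_*$ and satisfies $\zeta>1$, $a'>0$, $m>0$ and $a<2h$. As $s\to\infty$, $W\to1$ and $(1+k)a\to2$.
\end{lemma}
\begin{proof}
The inequalities hold for $s$ slightly larger than $s_*$. While they hold, $W<1$, because $W=1$ would give $m=a-2h$. Thus $(a,e)$ stays in a bounded part of $\mathcal R$ and $\zeta$ increases. Suppose that an inequality first fails at a finite $s_1$. Then $\zeta(s_1)>1$, and $m(s_1)>0$ by \eqref{mprime}. From \eqref{abbr} and $a\le2h$ we obtain
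\begin{equation}\label{ids}
\begin{gathered}
af-2q=(2-a)m+la(2h-a),\\
f=2+(l-2H)a+m\ge2(1-H)(1+2h)+m>0 .
\end{gathered}
\end{equation}
If $a=2h$ at $s_1$, then \eqref{ids} gives $q=2h(1-H)(1+2h)+(2h-1)m>0$. Since $h'=(1-h)m$, we get $(a-2h)'=2(1+\lambda)q<0$, a contradiction.

So $a<2h$ and $a'=0$ at $s_1$. Then $q=-af/(2\lambda)\in(0,af/2)$, and differentiating \eqref{sys} gives
\[
a''=\frac{af}{q}\,I,\qquad I=V(af-2q)-(3-e)m\left(q_e-\frac{q}{f}f_e\right).
\]
We have $0<-f_e=1+(1+k)\kappa a\le1+2\kappa$. Hence the last bracket is at most $1-a/2$, and \eqref{ids} yields
\[
I\ge Vla(2h-a)-\left(1-\tfrac a2\right)m\,(1+e-2la).
\]
As $e<a$, we have $1+e-2la<1-2a/3$. Thus $I>0$ if $a\ge3/2$. If $a<3/2$, we use $m<Ha$, $V>1-a/2$ and $2h-a\ge2h(1-2a/3)$, the last of which holds since $h\ge3/4$. This gives
\[
I>ha\left(1-\tfrac a2\right)\left(1-\tfrac{2a}{3}\right)(1-3k)>0 .
\]
So $a''(s_1)>0$, which contradicts $a'>0$ on $(s_*,s_1)$.

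Consequently, $a$ and $e$ increase to finite limits, $\zeta\to\infty$ and $\lambda\to-1$. The limits satisfy $m=0$ and $af=2q$, so $a=2h$ by \eqref{ids}. Then $m=0$ reads $(W-1)((1-2k)W+k)=0$. Hence $W=1$ and $a=2/(1+k)$ in the limit. \qed
\end{proof}

The corresponding functions $D$ and $W$ are analytic on $[0,\infty)$. By analytic continuation, they satisfy \eqref{ode} and $\zeta B=(1-\zeta)x^2(W+k)^2$, so $x_*$ is the only sonic point. This proves all of Theorem~\ref{thm}(a) except uniqueness.

\section{Uniqueness analysis}\label{S:UN}
We show that the orbits between two profiles would be ordered, and that this ordering is incompatible with \eqref{bstar}. Since $\Delta>0$, we may regard $e$, $u$ and $V$ locally as functions of $(a,c)$, and $\Phi$ as a function of $(a,c,b)$. In the next lemma, and whenever we write $\Phi_a$, the derivative in $a$ is taken at fixed $c$ and $b$.

\begin{lemma}\label{L:Phi}
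At points of $\mathcal T$ with $\Lambda\ge0$, and for $0\le b\le2/3$, we have $V\Phi_a\le-l/60$.
\end{lemma}
\begin{proof}
By \eqref{dc}, $\varepsilon:=e_a=V\Lambda/\Delta\ge0$. Moreover, $V_a=l-\varepsilon$ and $\Delta V_a=l-u-2\kappa la>0$ by Lemma~\ref{L:bounds}. So $0\le\varepsilon\le l$. Using $u=2h-nV$ and $h_a=\kappa\varepsilon$, we compute
\begin{align*}
V\Lambda_a&=2\kappa\varepsilon-n(2l-\varepsilon)-\Lambda V_a,\\
Vw_a&=-H-(1+k)\kappa\varepsilon a-wV_a\le-H,\\
VM_a&=-\Lambda(H-u)-2M(l-\varepsilon)+(3-e)K_a/V .
\end{align*}
Since $p\ge1/3+X>0$ and $\Lambda u\ge0$, it follows that
\[
-V\Phi_a\ge L(\varepsilon)-3|K_a|,\qquad L(\varepsilon)=p\left[n(2l-\varepsilon)-2\kappa\varepsilon\right]-2M(l-\varepsilon).
\]
With the other quantities held fixed, $L$ is affine. By Lemma~\ref{L:bounds} and $\kappa\le1/12$,
\[
L(0)\ge2nl(p-M)\ge2nl\left(\tfrac13-\tfrac15X\right)\ge\tfrac4{15}nl,\qquad
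L(l)=pl(n-2\kappa)\ge\tfrac5{18}nl .
\]
Hence $L(\varepsilon)\ge4nl/15$. On the other hand, \eqref{K}, \eqref{abound} and $\kappa\le kl$ give
\[
3|K_a|\le nl\left(12k^2+6ka\right)\le nl\left(\tfrac{20}{3}k-48k^2\right)\le\tfrac14nl .
\]
Thus $-V\Phi_a\ge nl/60\ge l/60$. \qed
\end{proof}

The same proof applies at limit points of $\mathcal T$, in the coordinates $(a,c)$, at which $\Delta>0$. These include the starting point $a=0$ of the orbits and, for $k>0$, the points where profiles meet the wall.

\begin{lemma}\label{L:order}
Suppose that $P_1<P_2$ both give profiles. Then every $P\in[P_1,P_2]$ gives a profile, and at each fixed $\zeta\in(0,1)$,
\begin{equation}\label{cone}
A:=\partial_Pa>0,\qquad E:=\partial_Pe>0,\qquad C:=\partial_Pc<0 .
\end{equation}
\end{lemma}
\begin{proof}
Near $\zeta=0$, the functions $a,e,c$ are analytic in $(\zeta,P)$. By \eqref{centre}, $A=\zeta+O(\zeta^2)$, $E=u_0\zeta+O(\zeta^2)$ and $C=O(\zeta)$. From \eqref{acb},
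\begin{equation}\label{Cdot}
\dot C=\Phi_aA+(\Phi_c-2\lambda\Lambda)C .
\end{equation}
At $a=b=0$, we have $\Phi=5u-3H$ and $\Lambda=u=2h-1-c$, so $\Phi_c=-5$. Thus $C=\frac17\Phi_a\zeta+O(\zeta^2)$, with $\Phi_a$ evaluated at the starting point. There, $\Lambda=u_0>0$, so $\Phi_a<0$ by Lemma~\ref{L:Phi}. Hence, for small $\zeta$ and all $P\in[P_1,P_2]$, the orbits lie in $\mathcal T$ and satisfy \eqref{cone}.

Suppose that this first fails at $\zeta_1<1$. For $\zeta\le\zeta_1$, the value of $b$ lies between its values for $P_2$ and for $P_1$. So $0<b<2/3$ by Lemma~\ref{L:cross}, and all the orbits are still in $\mathcal T$ at $\zeta_1$. One of $A,E,C$ must therefore vanish at $\zeta_1$ for some $P$. The vector $(A,E)$ solves a linear system and does not vanish, and \eqref{dc} gives
\[
aVC=V\Lambda A-\Delta E .
\]
There are three cases.
\begin{itemize}
\item If $E=0$, then $A>0$ and $\dot E=(3-e)(HV-lm)A/V^2>0$, since $m<H$.
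\item If $A=0$, then $E>0$, $C<0$ and
\[
\dot A=a\left[\frac{w-(1+k)\kappa a}{V}\,E-2\lambda C\right]>0 .
\]
Here we used $w\ge(1-a)/V\ge2k\ge(1+k)\kappa a$, which follows from \eqref{abound}.
\item If $C=0$ and $A,E>0$, then $\Lambda>0$. By \eqref{Cdot} and Lemma~\ref{L:Phi}, $\dot C=\Phi_aA<0$.
\end{itemize}
Each case contradicts \eqref{cone} for $\zeta<\zeta_1$. So \eqref{cone} and $0<b<2/3$ hold for all $\zeta<1$, and Lemma~\ref{L:cross} applies to every $P\in[P_1,P_2]$. \qed
\end{proof}

Assume now that there are two profiles, with parameters $P_1<P_2$. For $P\in[P_1,P_2]$, let $a_*,e_*,b_*$ be the values of $a,e,b$ at $\zeta=1$. By Lemma~\ref{L:order}, $a_*$ and $e_*$ are nondecreasing in $P$, while $b_*$ is nonincreasing and lies in $[0,2/3]$. The functions $a_*$ and $e_*$ are continuous, because $\dot a$ and $\dot e$ are bounded uniformly in $P$.

Let $k>0$. The arc $\mathcal A$ is a graph over $a$, so $a_*$ is strictly increasing by Lemma~\ref{L:cross}. The points $(a_*,e_*)$ thus fill a subarc along which $e$ is nondecreasing in $a$. By \eqref{dc}, $\Lambda\ge0$ on this subarc. Differentiating \eqref{bstar} along it and using Lemma~\ref{L:Phi}, we find
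\[
(1-\Lambda)\frac{db_*}{da_*}=-\Phi_a>0 .
\]
So $b_*$ is strictly increasing in $P$, a contradiction.

Let $k=0$. At the wall, $a_*=1$, $w=M=0$ and $\Lambda=(e_*-1)/(2-e_*)$. Hence, by \eqref{acb} and \eqref{bstar},
\[
\dot a|_{\zeta=1}=1-b_*,\qquad b_*=\frac{1-e_*}{3-2e_*}.
\]
The difference $a(\zeta;P_2)-a(\zeta;P_1)$ is positive for $\zeta<1$ and vanishes at $\zeta=1$. Its derivative there is nonpositive, so $b_*(P_2)\ge b_*(P_1)$. The two values of $b_*$ are therefore equal, and so are the two values of $e_*$. This contradicts Lemma~\ref{L:cross}, and Theorem~\ref{thm} is proved.

\section{Summary and future work}\label{S:SUM}
\subsection{Summary of results}
We rewrote the equations of self-similar collapse as the autonomous system \eqref{sys}, whose wall of singularities is a plane. The direction of the flow across the projected holes confined every profile to the region $\mathcal T$ and excluded profiles for $1/9\le k\le1/3$. For $k<1/9$, a blow-up of the holes produced one analytic crossing, and the ordering \eqref{cone} ruled out a second one.

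By Lemma~\ref{L:R} and \eqref{inR}, every positive $C^2$ solution on $[0,\infty)$ with $D(0)>1/3$ and $W<1$ has a sonic point. Theorem~\ref{thm} therefore classifies these global solutions as well.

The proof gives some further information. If $P_*$ is the parameter of the profile, then $\mathcal S_-=(0,P_*)$ and $\mathcal S_+=(P_*,\infty)$, which justifies computing it by bisection. Inside the sound cone, $0<e<a<\frac{10}{9}(1-9k)$, so the density profile flattens to that of the Friedmann solution as $k\uparrow1/9$. For $k=0$, we have $x_*=3-e_*\in(2,12/5]$, in agreement with the numerical value $x_*\approx2.34$.

\subsection{Other self-similar solutions}
Theorem~\ref{thm} does not cover solutions with $D(0)<1/3$, whose density increases away from the centre. Nor does it cover solutions whose velocity changes sign inside the sound cone. The restriction $k\le1/3$ was used in Lemma~\ref{L:R} to keep a second arc of holes out of $\mathcal R$. Some restriction appears to be necessary: near $k=0.89$, the critical solution computed by \citet{nc} is still infalling at its sonic point.

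\subsection{Causal structure and stability}
We have constructed the profiles for all $x\ge0$, that is, up to the comoving time of collapse. We have not determined for which $k$ the singularity is naked, and a proof of the numerical threshold $k\approx0.0105$ would be of interest. We have not studied stability either. The analysis of \citet{harada} indicates that the profiles with $k\gtrsim0.036$ are unstable to perturbations with a weak discontinuity at the sonic point.

\end{document}
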